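\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\seg}[2]{[#1](#2)}
\newcommand{\Ct}{\mathcal{C}^\omega}
\newcommand{\Mj}{\mathcal{M}^\omega}
\newcommand{\St}{\mathcal{S}^\omega}
\newcommand{\T}{{\sf T}}
\newcommand{\EHA}{{\sf E\mbox{-}HA}^\omega}
\newcommand{\BR}{{\sf BR}}
\newcommand{\MBR}{{\sf MBR}}
\newcommand{\AC}{{\sf AC}}
\newcommand{\DC}{{\sf DC}}
\newcommand{\Ext}{{\sf E}}
\newcommand{\Step}{{\sf Step}}
\newcommand{\zero}{{\bf 0}}

\begin{document}

\title{On the Necessity of Bar Recursion}
\author{Claude}
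\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Classical countable and dependent choice are interpreted by Spector's bar recursion under the Dialectica interpretation, and by modified bar recursion under realizability. We ask whether these recursors are forced on us by the axioms, and obtain opposite answers in the two cases. Spector's equations can be solved, at all types and in every model of bar recursion, by a finite recursion together with one unbounded search. The resulting functional is definable from Spector's recursor but does not define it, in either the continuous or the majorizable functionals. We also identify the least continuous solution of the equations, modulo a realizer for extensionality. For realizability we prove a converse to the soundness theorems of Berardi, Bezem and Coquand and of Berger and Oliva: at every type, each uniform realizer of dependent choice computes modified bar recursion in the sense of Kleene. In particular, no uniform realizer of countable choice is Kleene computable, even from the fan functional.
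\end{abstract}

\section{Introduction}

Spector \cite{Spector} extended G\"odel's Dialectica interpretation to classical analysis by reducing countable choice to a system of three equations, which he solved by bar recursion. Several other recursors have since been used to solve the same equations, among them the explicitly controlled products of selection functions of Escard\'o and Oliva \cite{EO15} and the demand-driven recursor of Oliva and Powell \cite{OP14}. Each was proved equivalent to bar recursion over G\"odel's system $\T$, as was the restricted recursor that Spector himself used \cite{OP12}. Realizability has a parallel history. The functional of Berardi, Bezem and Coquand \cite{BBC}, modified bar recursion \cite{BO05}, open recursion \cite{Berger} and the implicitly controlled products form a second equivalence class \cite{EO15,Powell14}, which lies strictly above the first \cite{BO06}.

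These results suggest that the two classes \emph{are} the computational content of choice. However, they only compare particular solutions with one another. They leave open whether some quite different solution is weaker, and whether the gap between the classes is due to the interpretations or merely to the way we have solved them. The purpose of this paper is to answer these questions by proving theorems about \emph{all} solutions.

For the Dialectica interpretation, bar recursion turns out to be unnecessary. We cut Spector's recursion off at depth $k$, which makes it primitive recursive, and increase $k$ until its main branch stops of its own accord. This solves Spector's equations exactly, in every model of bar recursion (Theorems \ref{thm-kappa} and \ref{thm-solve}). The functional that finds $k$ is definable from bar recursion, but its instances at all types together fail to define even the lowest bar recursor (Theorem \ref{thm-strict}). In the continuous functionals, once a realizer for extensionality is available, there is a least solution, and it too is a simple search (Theorem \ref{thm-least}).

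For realizability, modified bar recursion is unavoidable. Our main result (Theorem \ref{thm-main}) defines modified bar recursion of type $X$ from an \emph{arbitrary} uniform realizer of dependent choice of type $X$, using Spector's recursor and the realizer for extensionality. Both auxiliary functionals are Kleene computable, so the Kleene degree of modified bar recursion is the least degree of any such realizer. At type $\NN$ the same holds for countable choice. A short case study shows that the gap between the two interpretations is already present for the single axiom of $\Sigma^0_1$-comprehension.

The closest earlier work on the Dialectica side is that of Kreisel \cite{Kreisel}, who interpreted individual formulas of analysis by searching through a dense set of continuous functionals, and of Longley \cite{Longley}, who proved that bar recursion is not definable from $\T$ and unbounded search. Together these already imply that one can avoid bar recursion formula by formula in the continuous model. Our solution is independent of the formula and needs neither density nor continuity, so it remains available in the majorizable model used in proof mining. Finite versions of bar recursion are familiar from \cite{Oliva,EO10}. On the realizability side, Berger and Oliva \cite{BO06} showed that their own realizer is not Kleene computable, and Powell \cite{Powell-param} constructed a large family of realizers. We know of no earlier lower bound that applies to every realizer.

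\subsection{Preliminaries}

Types are built from $\NN$ using products, function spaces and finite sequences $X^\ast$. Our formal theory is extensional Heyting arithmetic $\EHA$ in all finite types, whose terms are those of $\T$. We use three of its models, for which see \cite{Kohlenbach,LN}.
\begin{itemize}
\item The full set-theoretic type structure $\St$.
\item The Kleene--Kreisel continuous functionals $\Ct$. This model contains every sequence of elements of a given type, and the value of any $q\colon X^\NN\to\NN$ at $\alpha$ is determined by a finite initial segment of $\alpha$.
\item Bezem's strongly majorizable functionals $\Mj$ \cite{Bezem}. This model contains all functions $\NN\to\NN$, all continuous maps $\NN^\NN\to\NN$ and all $\{0,1\}$-valued functionals on its types.
\end{itemize}
In a given model, $G$ is \emph{$\T$-definable} from a family of functionals if $G=t(F_1,\ldots,F_n)$ for a closed term $t$ of $\T$ and members $F_i$ of the family. We write $\T+\min$ for the extension of $\T$ by unbounded search. \emph{Kleene computable} means computable by the schemes S1--S9 of \cite{Kleene}. This notion includes definability in $\T+\min$ and is closed under substitution.

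\subsection{Notation}

We mostly follow the conventions of \cite{OP14}.
\begin{itemize}
\item $|s|$ is the length of $s\colon X^\ast$, the symbol $\ast$ denotes all forms of concatenation, and $\seg{\alpha}{n}$ is the initial segment of length $n$ of a finite or infinite sequence $\alpha$.
\item $\zero_X$ is the zero object of type $X$, and $\hat s\colon X^\NN$ is $s$ followed by zeros. We put $\hat q(s):=q(\hat s)$.
\item $\mu i\le n\,.\,P(i)$ is the least $i\le n$ satisfying $P$, or $n$ if there is none.
\item $\xi_\infty\colon\NN^\NN$ is the constant sequence $1$, and $\xi_k:=\widehat{\seg{\xi_\infty}{k}}$. Thus $\xi_k$ has its first zero at position $k$. A functional $F$ on $\NN^\NN$ \emph{depends only on the first zero} if $F(\xi)=F(\xi_k)$ whenever $k\le\infty$ is the position of the first zero of $\xi$.
\end{itemize}

\subsection{Two forms of bar recursion}

Spector's recursor has parameters $\phi\colon X^\ast\to(X\to R)\to R$, $b\colon X^\ast\to R$ and $\varphi\colon X^\NN\to\NN$, called the step, base and control, and satisfies
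\[
\BR_{X,R}(s)=\begin{cases}b(s)&\mbox{if $\varphi(\hat s)<|s|$}\\ \phi_s(\lambda x\,.\,\BR_{X,R}(s\ast x))&\mbox{otherwise.}\end{cases}
\]
It exists in $\Ct$, where it is Kleene computable, and in $\Mj$ \cite{Bezem,LN}. Modified bar recursion has parameters $H\colon X^\ast\to(X\to\NN)\to X^\NN$ and $q\colon X^\NN\to\NN$, and satisfies
\begin{equation}\label{eq-mbr}
\MBR_X(s)=q\big(s\ast H_s(\lambda x\,.\,\MBR_X(s\ast x))\big).
\end{equation}
It exists in $\Ct$ \cite{BO05,BO06}. The Gandy--Hyland functional $\Gamma$ is the instance of $\MBR_\NN$ with $H_s(p)=0\ast\lambda n\,.\,p(n+1)$. We need three published results.

\begin{proposition}[Howard/Kreisel \cite{Howard68}]\label{prop-hk}
There is a term of $\T+\BR_{\NN,\NN}$ which, provably in $\EHA+\BR$, computes from $\theta\colon\NN^\NN\to\NN$ and $\alpha\colon\NN^\NN$ a number $k$ with $\hat\theta(\seg{\alpha}{k})<k$.
\end{proposition}

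\begin{proposition}[Longley \cite{Longley}]\label{prop-longley}
In $\Ct$, the functional $\BR_{\NN,\NN}$ is not definable in $\T+\min$.
\end{proposition}

\begin{proposition}[Gandy/Hyland \cite{GH}]\label{prop-gh}
In $\Ct$, the functional $\Gamma$ is not Kleene computable from the fan functional.
\end{proposition}

\subsection{Searching with extensionality}

In this subsection we work in $\Ct$. For $F\colon\NN^\NN\to\NN$, let $\Ext(F,\alpha,\beta)$ be the least $i$ with $\alpha(i)\neq\beta(i)$ if $F\alpha\neq F\beta$, and $0$ otherwise. This functional is definable in $\T+\min$. It realizes the Dialectica interpretation of extensionality for $F$, and bounded search defines it from any other realizer of that axiom.

The next two lemmas turn $\Ext$ into a search operator. The device of coding a search as a point of the sequence $\xi_0,\xi_1,\ldots,\xi_\infty$ is well known (cf.\ \cite{Escardo,OP12}), as are the finite approximations in the second proof (cf.\ \cite{LN}).

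\begin{lemma}\label{lem-nu}
There is a functional $\nu$, $\T$-definable from $\Ext$, such that $F(\xi_{\nu F})=F(\xi_\infty)$ whenever $F\colon\NN^\NN\to\NN$ depends only on the first zero.
\end{lemma}

\begin{proof}
If $F(\xi_0)=F(\xi_\infty)$ put $\nu F:=0$. Otherwise, by continuity, there is a least $k>0$ with $F(\xi_k)=F(\xi_\infty)$. Let $\eta(i):=0$ if $F(\xi_{i+1})=F(\xi_\infty)$, and $\eta(i):=1$ if not. The first zero of $\eta$ is at $k-1$, so $F(\eta)=F(\xi_{k-1})\neq F(\xi_\infty)$. Hence $\Ext(F,\eta,\xi_\infty)=k-1$, and we put $\nu F:=\Ext(F,\eta,\xi_\infty)+1$.
\end{proof}

\begin{lemma}\label{lem-dense}
For each type $X$ there are a closed term $e_X\colon\NN\to X$ of $\T$ and a functional $w_X$, $\T$-definable from $\Ext$, such that for all $G\colon X\to\NN$ and $x\colon X$,
\[
G\big(e_X(w_X(G,x))\big)=G(x).
\]
\end{lemma}

\begin{proof}
Define $\pi_X\colon\NN^\NN\to X\to X$ in $\T$ by
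\[
\pi_\NN(\xi)(n):=\mu i\le n\,.\,\xi(i)=0,\qquad \pi_{X\to Y}(\xi)(F):=\pi_Y(\xi)\circ F\circ\pi_X(\xi).
\]
On pairs it acts componentwise. On a finite sequence $s$ it keeps the first $\pi_\NN(\xi)(|s|)$ entries and acts on each of them. Then $\pi_X$ depends only on the first zero, and $\pi_X(\xi_\infty)$ is the identity.

By induction on $X$ there are terms $l_X,c_X,d_X$ of $\T$ with $c_X(k,x)<l_X(k)$ and $\pi_X(\xi_k)(x)=d_X(k,c_X(k,x))$. For $\NN$ take $c_\NN(k,n)=\min(n,k)$ and $d_\NN(k,j)=j$. Pairs and sequences are handled by the usual codings. For $X\to Y$ let $c_{X\to Y}(k,F)$ code the finite table $\tau(j)=c_Y(k,F(d_X(k,j)))$, $j<l_X(k)$, and let $d_{X\to Y}(k,\tau):=\lambda x\,.\,d_Y(k,\tau(c_X(k,x)))$.

Now put $e_X(\pair{k,j}):=d_X(k,j)$ and $w_X(G,x):=\pair{k,c_X(k,x)}$, where $k=\nu(\lambda\xi\,.\,G(\pi_X(\xi)(x)))$.
\end{proof}

\section{An iterative alternative to Spector's bar recursion}

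Fix parameters $\varepsilon\colon X^\ast\to(X\to Y)\to X$, $q\colon X^\NN\to Y$ and $\varphi\colon X^\NN\to\NN$.

\begin{definition}
For $k\colon\NN$, define $\Phi_k\colon X^\ast\to X^\ast$ by
\begin{equation}\label{eq-phi}
\Phi_k(s)=\begin{cases}s&\mbox{if $\varphi(\hat s)<|s|$ or $k\le|s|$}\\ \Phi_k\big(s\ast\varepsilon_s(\lambda x\,.\,\hat q(\Phi_k(s\ast x)))\big)&\mbox{otherwise,}\end{cases}
\end{equation}
and let $t_k:=\Phi_k(\pair{})$. We write $\kappa_{X,Y}(\varepsilon,q,\varphi)$ for the least $k$ with $|t_k|<k$.
\end{definition}

Equation (\ref{eq-phi}) is a recursion on $k-|s|$. It therefore has a unique solution, which is definable in $\T$ uniformly in $k$ and the parameters, and $\kappa$ is definable in $\T+\min$. The condition $|t_k|<k$ says only that the main branch was not cut off. Other branches may well have been, so $t_k$ need not be the sequence that Spector's recursor would return.

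\begin{theorem}\label{thm-kappa}
Provably in $\EHA+\BR$, there is always some $k$ with $|t_k|<k$, and $\kappa_{X,Y}$ is $\T$-definable from $\BR_{X,X^\ast}$ and $\BR_{\NN,\NN}$.
\end{theorem}

\begin{proof}
For $\xi\colon\NN^\NN$, let $\Phi^\xi$ be the instance of $\BR_{X,X^\ast}$ with control $\varphi$, base $b(s)=s$ and step
\[
\phi_s(P)=\begin{cases}s&\mbox{if $\xi(i)=0$ for some $i\le|s|$}\\ P\big(\varepsilon_s(\lambda x\,.\,\hat q(Px))\big)&\mbox{otherwise.}\end{cases}
\]
For $\xi=\xi_k$ the first case applies exactly when $k\le|s|$. So $\Phi^{\xi_k}$ satisfies (\ref{eq-phi}) and equals $\Phi_k$. Apply Proposition \ref{prop-hk} to $\theta(\xi):=|\Phi^\xi(\pair{})|$ and $\alpha=\xi_\infty$. This produces a $k$ with $|t_k|=\theta(\xi_k)<k$, and bounded search finds the least one.
\end{proof}

Thus $\kappa$ exists in every model of $\EHA+\BR$. By \cite{Bezem} it also has a majorant that is a closed term of $\T+\BR$.

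\subsection{$\BR$ is not definable from $\kappa$}

\begin{theorem}\label{thm-strict}
Neither in $\Ct$ nor in $\Mj$ is $\BR_{\NN,\NN}$ $\T$-definable from the family $(\kappa_{X,Y})_{X,Y}$.
\end{theorem}

\begin{proof}
For $\Ct$ this follows from Proposition \ref{prop-longley}, as each $\kappa_{X,Y}$ is total and definable in $\T+\min$. For $\Mj$ we give an independent argument.

Let $U_e\subseteq\NN^\ast$ be the tree of those $s$ such that the $e$-th partial recursive function takes the value $1$ on every initial segment of $s$. If $U_e$ is well-founded, define $\mathrm{val}_e(s):=1$ when $s\in U_e$ and $\mathrm{val}_e(s\ast n)=0$ for all $n$, and $\mathrm{val}_e(s):=0$ otherwise. Hyperarithmetical sets are given by recursive well-founded combinations of countable unions and complements \cite{Sacks}, and both operations can be expressed by this rule. So for each hyperarithmetical $A$ there is a recursive $g$ such that every $U_{g(n)}$ is well-founded and
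\begin{equation}\label{eq-hyp}
n\in A\iff\mathrm{val}_{g(n)}(\pair{})=1.
\end{equation}

For well-founded $U_e$, consider the following parameters for $\BR_{\NN,\NN}$. The control $\varphi^e(\alpha)$ is the least $n$ with $\seg{\alpha}{n}\notin U_e$. The base is $0$. The step $\phi^e_s(p)$ is $1$ if $s\in U_e$ and $p$ is identically zero, and $0$ otherwise. These lie in $\Mj$, since $\varphi^e$ is continuous and $\phi^e$ is $\{0,1\}$-valued. As $\varphi^e(\hat s)<|s|$ implies $s\notin U_e$, induction on $U_e$ gives $\BR(s)=\mathrm{val}_e(s)$.

Suppose that a term $t$ defines $\BR_{\NN,\NN}$ from instances of $\kappa$. Let $\mu^2\in\St$ return the least zero of a function, or $0$ if there is none. In $\St$, define $\kappa'$ by using $\mu^2$ to search for $k$ with $|t_k|<k$. Let $\sim$ be the logical relation between $\Mj$ and $\St$ that is equality at $\NN$. Every closed term of $\T$ is related to itself. Related parameters therefore yield the same sequence $k\mapsto|t_k|$, and so $\kappa\sim\kappa'$ by Theorem \ref{thm-kappa}. Also, $\varphi^e$ and $\phi^e$ are related to their evident definitions from $\mu^2$ and $e$, which make sense for every $e$.

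Evaluating $t$ in $\St$ on $\kappa'$, on these definitions and on $\pair{}$, we obtain a total function $C\colon\NN\to\NN$ which is $\T$-definable from $\mu^2$, and which satisfies $C(e)=\mathrm{val}_e(\pair{})$ whenever $U_e$ is well-founded. Functions that are Kleene computable from $\mu^2$ are hyperarithmetical \cite{Kleene}. Hence so is the Turing jump of $C$, and by (\ref{eq-hyp}) that jump is recursive in $C$. This is a contradiction.
\end{proof}

\section{The Dialectica interpretation of countable choice}

\subsection{The countable choice problem}

Given $\varepsilon\colon\NN\to(X\to Y)\to X$, $q\colon X^\NN\to Y$ and $\varphi\colon X^\NN\to\NN$, \emph{Spector's equations} ask for $f\colon X^\NN$, $p\colon X\to Y$ and $n$ with
\begin{equation}\label{eq-spector}
\varphi f=n,\qquad fn=\varepsilon_np,\qquad qf=p(\varepsilon_np).
\end{equation}
A \emph{solver} of type $(X,Y)$ is a functional that takes the parameters to a solution. Spector showed that solvers of all types suffice to realize the Dialectica interpretation of the double negation shift for every formula. After the negative translation, they therefore interpret classical analysis, that is, weakly extensional Peano arithmetic in all finite types with quantifier-free choice and countable choice (see \cite{Spector,Kohlenbach}).

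\subsection{An iterative solution}

We treat the more general case in which $\varepsilon$ may depend on earlier choices, as it does in the interpretation of dependent choice. The first lemma is Spector's, applied to the finite recursion.

\begin{lemma}\label{lem-finite}
Let $t:=t_k$ and $p_i:=\lambda x\,.\,\hat q(\Phi_k(\seg{t}{i}\ast x))$. Then $\varphi(\hat t)<|t|$ or $k\le|t|$, and for all $i<|t|$,
\[
t(i)=\varepsilon_{\seg{t}{i}}(p_i),\qquad q(\hat t)=p_i(t(i)).
\]
\end{lemma}

\begin{proof}
By induction on $k-|s|$, the sequence $\Phi_k(s)$ extends $s$ and satisfies the stopping condition of (\ref{eq-phi}). This gives the first claim. Next we show $\Phi_k(\seg{t}{i})=t$ by induction on $i\le|t|$. The case $i=0$ holds by definition. If it holds for some $i<|t|$, then the recursion does not stop at $\seg{t}{i}$, so $t=\Phi_k(\seg{t}{i}\ast a)$ with $a=\varepsilon_{\seg{t}{i}}(p_i)$. Hence $t(i)=a$ and $t=\Phi_k(\seg{t}{i+1})$. The two equations follow.
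\end{proof}

\begin{theorem}\label{thm-solve}
Provably in $\EHA$, if $|t_k|<k$ then $f:=\hat t_k$ satisfies
\[
fi=\varepsilon_{\seg{f}{i}}(p_i),\qquad qf=p_i(fi)\qquad\mbox{for all $i\le\varphi f$.}
\]
In particular, a solver of type $(X,Y)$ is $\T$-definable from $\kappa_{X,Y}$.
\end{theorem}

\begin{proof}
Since $|t_k|<k$, Lemma \ref{lem-finite} gives $\varphi f<|t_k|$, and hence the equations. To solve (\ref{eq-spector}), put $\varepsilon_s:=\varepsilon_{|s|}$, $k:=\kappa(\varepsilon,q,\varphi)$, $n:=\varphi f$ and $p:=p_n$.
\end{proof}

\begin{corollary}
Classical analysis has a Dialectica interpretation in $\T+\kappa$, verified in $\EHA$ from the axioms $|t_\kappa|<\kappa$. In both $\Ct$ and $\Mj$, this calculus defines strictly fewer functionals than $\T+\BR$.
\end{corollary}

\begin{proof}
Combine Spector's reduction with Theorems \ref{thm-kappa}, \ref{thm-strict} and \ref{thm-solve}.
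\end{proof}

\subsection{The least solution}

Spector's equations involve equality at the higher types $X$ and $Y$, so one cannot search for a solution directly. We first reduce them to a single equation between numbers. For $n\colon\NN$ and $P\colon X\to X^\NN$, let $P^n(x)$ be the sequence $P(x)$ with its $n$-th entry replaced by $x$, and put
\[
f_{n,P}:=P^n\big(\varepsilon_n(q\circ P^n)\big).
\]

\begin{lemma}\label{lem-normal}
If $\varphi(f_{n,P})=n$, then $f_{n,P}$, $q\circ P^n$ and $n$ solve (\ref{eq-spector}). Conversely, such a pair $(n,P)$ is $\T$-definable from the parameters and any solver of type $(X,X^\NN)$.
\end{lemma}

\begin{proof}
Let $p:=q\circ P^n$ and $x:=\varepsilon_np$. Then $f_{n,P}=P^n(x)$, so $f_{n,P}(n)=x$ and $q(f_{n,P})=p(x)$. This proves the first claim.

For the second, apply the solver to $\varepsilon'_n(P):=\varepsilon_n(q\circ P^n)$, to the identity on $X^\NN$ and to $\varphi$. It returns $f$, $P$ and $n$ with $\varphi f=n$, $fn=\varepsilon_n(q\circ P^n)$ and $f=P(fn)$. Hence $f_{n,P}=P^n(fn)=f$, and $\varphi(f_{n,P})=n$.
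\end{proof}

Now work in $\Ct$, and let $P_j:=e_{X\to X^\NN}(j)$. Let $K_{X,Y}$ search for the least code $\pair{n,j}$ with $\varphi(f_{n,P_j})=n$ and return the corresponding solution. This is Kreisel's search, applied to the equation of Lemma \ref{lem-normal}.

\begin{theorem}\label{thm-least}
In $\Ct$, the functional $K_{X,Y}$ is a total solver, and it is $\T$-definable from $\Ext$ and any solver of type $(X,X^\NN)$. The recursor $\BR_{\NN,\NN}$ is not $\T$-definable from $\Ext$ and the family $(K_{X,Y})_{X,Y}$.
\end{theorem}

\begin{proof}
Given a solver, Lemma \ref{lem-normal} provides $(n,P)$ with $\varphi(f_{n,P})=n$. Applying Lemma \ref{lem-dense} to $G:=\lambda P'\,.\,\varphi(f_{n,P'})$ and $P$, we compute a $j$ with $\varphi(f_{n,P_j})=n$. This bounds the search made by $K_{X,Y}$. Since solvers exist in $\Ct$, the search always succeeds. The last claim follows from Proposition \ref{prop-longley}, because $\Ext$ and $K_{X,Y}$ are definable in $\T+\min$.
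\end{proof}

\section{Case study: $\Sigma^0_1$-comprehension}\label{sec-case}

Before turning to realizability in general, we compare the two interpretations on one axiom. Let $T(n,z)$ say that $z$ codes a halting computation of the $n$-th machine on input $n$, and consider
\begin{equation}\label{eq-ca}
\exists g\,\forall n,z\,\big(T(n,z)\to T(n,gn)\big).
\end{equation}
The Dialectica interpretation of its double negation asks, given $\varphi,\psi\colon\NN^\NN\to\NN$, for a $g$ such that $T(\varphi g,\psi g)$ implies $T(\varphi g,g(\varphi g))$. In $\Ct$ this is solved by the familiar learning procedure \cite{Avigad,Powell16}: start with $g=\zero$, and while the implication fails, reset $g(\varphi g)$ to $\psi g$. Each entry changes at most once. In an infinite run the functions $g$ would converge, so $\varphi g$ would eventually be constant, and the same entry would change twice.

Under realizability, as in \cite{BO05}, falsity is replaced by an existential goal whose witnesses form a set $\bot\subseteq\NN$. We allow the realizer to see this set, in the form $\bot=\{r\mid\chi r\neq0\}$. Call a pair $(g,c)$ \emph{sound} if $c(n,z)\in\bot$ whenever $T(n,z)$ and $\neg T(n,gn)$. These pairs realize (\ref{eq-ca}), with its matrix read as $T(n,z)\wedge\neg T(n,gn)\to\bot$. A realizer of the double negation is then a functional $\Theta\in\Ct$ such that
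\begin{equation}\label{eq-ca-real}
\Theta(\chi,Q)\in\bot\quad\mbox{whenever $Q(g,c)\in\bot$ for all sound $(g,c)$.}
\end{equation}
Modified bar recursion provides one.

\begin{theorem}\label{thm-ca}
No functional satisfying (\ref{eq-ca-real}) is Kleene computable. In particular, none is definable in $\T+\BR$.
\end{theorem}

\begin{proof}
We adapt Tait's argument for the fan functional (see \cite{GH,LN}). Call $n$ \emph{halting} if $T(n,z)$ holds for some $z$, and let $z_n$ be the least such $z$. For $m\ge1$ let $\chi_m$ be the characteristic function of $\{m\}$, and define
\[
Q_m(g,c):=\begin{cases}m&\mbox{if $T(n,gn)$ or $c(n,z_n)=m$, for every halting $n<m$}\\0&\mbox{otherwise.}\end{cases}
\]
Each $Q_m$ is continuous, and takes the value $m$ on all pairs that are sound for $\bot=\{m\}$. Hence $\Theta(\chi_m,Q_m)=m$.

Code the two arguments as one functional $G_m\colon\NN^\NN\to\NN$, with $G_m(0\ast\pair{g,c})=Q_m(g,c)$ and $G_m((r+1)\ast f)=\chi_m(r)$. We claim:
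\begin{itemize}
\item[$(\dagger)$] for each recursive $f$ there is a $k$ such that $G_m(f')=0$ whenever $m\ge k$ and $\seg{f'}{k}=\seg{f}{k}$.
\end{itemize}
If $f(0)=r+1$, take $k=r+1$. If $f=0\ast\pair{g,c}$, then some halting $n$ satisfies $\neg T(n,gn)$, since otherwise $g$ would decide the halting problem. Take $k$ greater than $n$ and $c(n,z_n)$, and so large that $\seg{f}{k}$ determines $gn$ and $c(n,z_n)$. This proves $(\dagger)$.

Next we show, by induction on Kleene computations, that if $\{e\}(\zero,\vec n)=y$, then for all sufficiently large $m$ the value $\{e\}(G_m,\vec n)$ is either $y$ or undefined. Every scheme except S8 has finitely many immediate subcomputations, and the claim passes through it. For S8 we have $\{e\}(G,\vec n)=G(\lambda i\,.\,\{e'\}(G,i,\vec n))$ and $y=0$. The function $f:=\lambda i\,.\,\{e'\}(\zero,i,\vec n)$ is recursive, so choose $k$ by $(\dagger)$. By the induction hypothesis for $i<k$, for large $m$ the function $\lambda i\,.\,\{e'\}(G_m,i,\vec n)$ agrees with $f$ below $k$ if it is total. In that case $G_m$ maps it to $0$, as required.

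If $\Theta$ were Kleene computable, we would obtain $m=\Theta(\chi_m,Q_m)=\Theta(\zero,\zero)$ for all large $m$, which is absurd.
\end{proof}

\section{Necessity of $\MBR$}

We now determine exactly what the realizability interpretation requires. Throughout this section we work in $\Ct$.

\subsection{Uniform realizers}

Like Spector's equations, the realizability problem can be stated independently of any formula. For dependent choice one must realize
\[
\forall s\,\neg\neg\exists x\,B(s,x)\to\neg\neg\exists\alpha\,\forall n\,B(\seg{\alpha}{n},\alpha n)
\]
with the help of a realizer for \emph{ex falso quodlibet}. The formula $B$ enters only through the sets $A_s$ of realizers of $\exists x\,B(s,x)$.

\begin{definition}\label{def-real}
Let $\bot\subseteq\NN$, and let $(A_s)_{s\colon X^\ast}$ be a family of sets of objects of type $X$. The parameters $a\colon\NN\to X$, $\delta\colon X^\ast\to(X\to\NN)\to\NN$ and $Q\colon X^\NN\to\NN$ are \emph{valid} for $\bot$ and $A$ if
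\begin{itemize}
\item[(V0)] $a$ maps $\bot$ into every $A_s$;
\item[(V1)] $\delta_s(p)\in\bot$ whenever $p$ maps $A_s$ into $\bot$;
\item[(V2)] $Q(\alpha)\in\bot$ whenever $\alpha n\in A_{\seg{\alpha}{n}}$ for all $n$.
\end{itemize}
A \emph{uniform $\DC$-realizer} of type $X$ is a functional $\Theta$ such that $\Theta(a,\delta,Q)\in\bot$ whenever the parameters are valid for $\bot$ and some family $A$. A \emph{uniform $\AC$-realizer} is defined in the same way, with $\delta$ and $A$ indexed by numbers, and with $\alpha n\in A_n$ in (V2).
\end{definition}

Fix $H$ and $q$, and write $M$ for the solution of (\ref{eq-mbr}). Since $M(s)$ is the value of $q$ on an extension of $s$, continuity gives, for every $\alpha$,
\begin{equation}\label{eq-limit}
M(\seg{\alpha}{n})=q(\alpha)\quad\mbox{for all sufficiently large $n$.}
\end{equation}
We recall the soundness theorem in this notation.

\begin{proposition}[Berger/Oliva \cite{BO05}]\label{prop-sound}
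A uniform $\DC$-realizer of type $X$ is $\T$-definable from $\MBR_X$.
\end{proposition}

\begin{proof}
Take $q:=Q$ and $H_s(p):=\lambda i\,.\,a(\delta_sp)$, and return $M(\pair{})$. Call a finite or infinite sequence admissible if each entry lies in the set indexed by the preceding entries. Suppose that $s$ is admissible and $M(s\ast x)\in\bot$ for all $x\in A_s$. By (V1) and (V0) the sequence $s\ast H_s(\lambda x\,.\,M(s\ast x))$ is admissible, so $M(s)\in\bot$ by (V2). If $M(\pair{})\notin\bot$, dependent choice therefore yields an admissible $\alpha$ with $M(\seg{\alpha}{n})\notin\bot$ for all $n$. This contradicts (\ref{eq-limit}) and (V2).
\end{proof}

Our aim is the following converse.

\begin{theorem}\label{thm-main}
For every type $X$ and every uniform $\DC$-realizer $\Theta$ of type $X$, the functional $\MBR_X$ is $\T$-definable from $\Theta$, $\Ext$ and Spector's bar recursion.
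\end{theorem}

The difficulty is that $\Theta$ may return any element of $\bot$, so it need not pass the values of $M$ from one node to another. Instead we use it only to decide when to stop. At a node $s$ we let $\bot$ be the set of witnesses that $q$ is not constant on the extensions of $s$. Once such a witness is in hand, it is safe to call $M$ recursively below $s$, because no infinite path has a witness at each of infinitely many nodes. We shall arrange that all recursive calls are guarded in this way, including those made inside the arguments of $\Theta$.

\subsection{Computing a single node}

Let $\beta_j:=e_{X^\NN}(j)$, and for $s\colon X^\ast$ define the decidable set
\[
W_s:=\{j\mid q(s\ast\beta_j)\neq q(\hat s)\}.
\]
Put $w_s(\beta):=w_{X^\NN}(\lambda\gamma\,.\,q(s\ast\gamma),\beta)$. By Lemma \ref{lem-dense},
\begin{equation}\label{eq-wit}
q(s\ast\beta)\neq q(\hat s)\ \Longrightarrow\ w_s(\beta)\in W_s.
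\end{equation}
Let $Z:=X^\ast\times X\times\NN$. We say that $P\colon Z\to\NN$ is \emph{correct at $s$} if $P(u,x,j)=M(s\ast u\ast x)$ for all $u$, all $x$ and all $j\in W_s$. Nothing is assumed about $P(u,x,j)$ for $j\notin W_s$.

\begin{lemma}\label{lem-step}
There is a functional $\Step$, $\T$-definable from $\Theta$ and $\Ext$, such that $\Step(H,q,s,P)=M(s)$ whenever $P$ is correct at $s$.
\end{lemma}

\begin{proof}
We may assume that $\Theta$ has type $X':=X\times\NN$. Indeed, induction on $X$ gives terms $\iota\colon X'\to X$ and $\rho\colon X\to X'$ with $\rho\circ\iota$ the identity. If $a,\delta,Q$ are valid at type $X'$ for $\bot$ and $A$, then $\iota\circ a$, $\lambda s,p\,.\,\delta_{\rho s}(p\circ\iota)$ and $\lambda\alpha\,.\,Q(\rho\circ\alpha)$ are valid at type $X$ for $\bot$ and the sets $\rho^{-1}(A_{\rho s})$.

Write $v:=q(\hat s)$ and $W:=W_s$. We call $(x,0)\colon X'$ a \emph{move}, and $(x,j+1)$ a \emph{stop} carrying $j$. For a finite sequence $h$ over $X'$, let $h^-\colon X^\ast$ be its sequence of first components.

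\smallskip\noindent\emph{The construction.} For $u\colon X^\ast$ and $p\colon X'\to\NN$, let
\[
V_{u,p}(x):=\begin{cases}P(u,x,p(x,0))&\mbox{if $p(x,0)\in W$}\\ v&\mbox{otherwise.}\end{cases}
\]
For $f\colon\NN\to X'$ define $\beta^f\colon X^\NN$ as follows. If $f$ contains no stop, $\beta^f$ is its sequence of first components. If its first stop is at position $n$ and carries $j$, then
\[
\beta^f:=u\ast H_{s\ast u}(\lambda x\,.\,P(u,x,j)),\qquad\mbox{where $u=\seg{f}{n}^-$.}
\]
This is a definition in $\T$, since $\beta^f(i)$ is found by inspecting $f(0),\ldots,f(i)$. The parameters for $\Theta$ are
\[
a(j):=(\zero_X,j+1),\qquad \delta_h(p):=w_s\big(h^-\ast H_{s\ast h^-}(V_{h^-,p})\big),\qquad Q(f):=w_s(\beta^f).
\]
Finally, with $r:=\Theta(a,\delta,Q)$, put
\[
\Step(H,q,s,P):=\begin{cases}q\big(s\ast H_s(\lambda x\,.\,P(\pair{},x,r))\big)&\mbox{if $r\in W$}\\ v&\mbox{otherwise.}\end{cases}
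\]

\smallskip\noindent\emph{The verification.} Let $P$ be correct at $s$. If $r\in W$, the output is $M(s)$ by (\ref{eq-mbr}). It remains to show that $M(s)\neq v$ implies $r\in W$. So assume $M(s)\neq v$. Call $h$ \emph{critical} if it consists of moves and $M(s\ast h^-)\neq v$. For critical $h$ let
\[
A_h:=\{(x,0)\mid M(s\ast h^-\ast x)\neq v\}\cup\{(x,j+1)\mid j\in W\}.
\]
For all other $h$ let $A_h$ consist of all objects of type $X'$. We check that the parameters are valid for $\bot:=W$ and $A$. Condition (V0) is immediate.

For (V1), suppose that $p$ maps $A_h$ into $W$. First let $h$ be critical, and put $u:=h^-$. If $p(x,0)\in W$, then $V_{u,p}(x)=M(s\ast u\ast x)$ by correctness. If $p(x,0)\notin W$, then $(x,0)\notin A_h$, so $M(s\ast u\ast x)=v=V_{u,p}(x)$. Thus $V_{u,p}=\lambda x\,.\,M(s\ast u\ast x)$, and
\[
q\big(s\ast u\ast H_{s\ast u}(V_{u,p})\big)=M(s\ast u)\neq v.
\]
By (\ref{eq-wit}) we have $\delta_h(p)\in W$. For non-critical $h$ the definition of $\delta_h$ above need not give an element of $W$, so we make one adjustment to the construction: \emph{replace $\delta_h(p)$ by $p(\zero_{X'})$ whenever $p(\zero_{X'})\in W$}. The adjusted $\delta$ is still definable in $\T$ from the same data, and it still satisfies (V1) at critical $h$. At non-critical $h$ we have $\zero_{X'}\in A_h$, so $p(\zero_{X'})\in W$, and (V1) holds there too.

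For (V2), suppose that $fn\in A_{\seg{f}{n}}$ for all $n$. The empty sequence is critical, so by induction $\seg{f}{n}$ is critical as long as it contains no stop. If $f$ has no stop, then $M(s\ast\seg{\beta^f}{n})\neq v$ for all $n$, and $q(s\ast\beta^f)\neq v$ by (\ref{eq-limit}). If its first stop is at $n$ and carries $j$, then $j\in W$. With $u=\seg{f}{n}^-$, correctness gives $q(s\ast\beta^f)=M(s\ast u)\neq v$. In both cases $Q(f)\in W$ by (\ref{eq-wit}).

Since $\Theta$ is a uniform realizer, $r\in W$.
\end{proof}

\subsection{$\MBR$ is definable from any realizer}

It remains to organise the guarded calls into an instance of Spector's recursion. Fix the node $s_0$ at which $M$ is to be computed. For $h\colon Z^\ast$ define $\sigma(h)\colon X^\ast$ by
\[
\sigma(\pair{}):=s_0,\qquad\sigma(h\ast(u,x,j)):=\sigma(h)\ast u\ast x.
\]
Call $h$ \emph{guarded} if, for each $i<|h|$, the last component of $h(i)$ belongs to $W_{\sigma(\seg{h}{i})}$. Initial segments of guarded sequences are guarded.

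\begin{lemma}\label{lem-control}
There is a functional $\psi\colon Z^\NN\to\NN$, $\T$-definable from $\Ext$ uniformly in $q$ and $s_0$, such that $\seg{\gamma}{\psi\gamma}$ is never guarded.
\end{lemma}

\begin{proof}
Given $\gamma$, let $s_k:=\sigma(\seg{\gamma}{k})$ and let $j_k$ be the last component of $\gamma(k)$. The $s_k$ form an increasing chain with $|s_k|\ge k$, and we let $\alpha\colon X^\NN$ be its union. If $\xi$ has its first zero at $k$, put
\[
y^\xi:=s_k\ast\beta_{j_k},\qquad z^\xi:=\hat s_k.
\]
If $\xi$ has no zero, put $y^\xi:=z^\xi:=\alpha$. Both sequences are definable in $\T$, because their $i$-th entry is $\alpha(i)$ unless $\xi$ has a zero at some $k\le i$.

Let $F(\xi):=0$ if $q(y^\xi)=q(z^\xi)$, and $F(\xi):=1$ otherwise. Then $F$ depends only on the first zero, and $F(\xi_\infty)=0$. For $k:=\nu F$, Lemma \ref{lem-nu} gives $F(\xi_k)=0$, which says that $j_k\notin W_{s_k}$. Put $\psi\gamma:=k+1$.
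\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $B$ be the instance of $\BR_{Z,\NN}$ with control $\psi$, base $0$ and step $\phi_h(P):=\Step(H,q,\sigma(h),P)$. We claim that $B(\pair{})=M(s_0)$.

If $h$ is guarded, then $\seg{\hat h}{\psi\hat h}$ cannot be an initial segment of $h$. So $\psi\hat h>|h|$, and
\[
B(h)=\Step(H,q,\sigma(h),\lambda z\,.\,B(h\ast z)).
\]
Suppose in addition that $B(h)\neq M(\sigma(h))$. By Lemma \ref{lem-step}, the function $\lambda z\,.\,B(h\ast z)$ is not correct at $\sigma(h)$. This means that there is some $z$ such that $h\ast z$ is guarded and $B(h\ast z)\neq M(\sigma(h\ast z))$. If the claim failed, dependent choice starting from $\pair{}$ would give a $\gamma$ all of whose initial segments are guarded, contrary to Lemma \ref{lem-control}. The construction is uniform in $H$, $q$ and $s_0$, so it defines $\MBR_X$.
\end{proof}

\begin{corollary}\label{cor-degree}
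For every type $X$, the Kleene degree of $\MBR_X$ is the least degree of a uniform $\DC$-realizer of type $X$. The Kleene degree of $\MBR_\NN$ is also the least degree of a uniform $\AC$-realizer of type $\NN$. No uniform realizer of either kind, of any type, is Kleene computable from the fan functional.
\end{corollary}

\begin{proof}
The first statement follows from Proposition \ref{prop-sound} and Theorem \ref{thm-main}, since $\BR$ and $\Ext$ are Kleene computable.

For the second, a $\DC$-realizer gives an $\AC$-realizer on putting $\delta_s:=\delta_{|s|}$. Conversely, let $\Theta$ be an $\AC$-realizer of type $\NN$, and identify its index set with $\NN^\ast$. For $f\colon\NN^\ast\to\NN$ define the path $\alpha_f$ by $\alpha_f(n)=f(\seg{\alpha_f}{n})$. If $f(s)\in A_s$ for all $s$, then $\alpha_f$ satisfies the hypothesis of (V2). Hence $\Theta(a,\delta,\lambda f\,.\,Q(\alpha_f))$ is a $\DC$-realizer.

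Finally, $\NN$ is a retract of every type, so as in Lemma \ref{lem-step} every uniform realizer yields one of type $\NN$. It therefore computes $\Gamma$, and Proposition \ref{prop-gh} applies.
\end{proof}

\begin{remark}
The only sets $\bot$ used in the proof are the $W_s$, whose characteristic functions are $\T$-definable from $q$ and $s$. So the theorem and its corollary also hold for realizers that receive the characteristic function of $\bot$ as a further argument.
\end{remark}

\section{Final remarks}

\subsection{Open questions}

Our converse covers dependent choice at all types, but countable choice only at type $\NN$. We do not know whether uniform $\AC$-realizers of all types compute $\MBR_X$ for every $X$. The obstacle is that the sets $A_h$ in Lemma \ref{lem-step} depend on earlier choices, and at higher types there are uncountably many of those. We also do not know whether $\Ext$ can be removed from Theorem \ref{thm-least}, or whether $\Ext$ and $\BR$ can be removed from Theorem \ref{thm-main}. Lastly, for realizers designed for one particular formula we have proved only the lower bound of Theorem \ref{thm-ca}, and we do not claim that they compute modified bar recursion.

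\subsection{Conclusion}

We have located the two standard recursors relative to the problems they were introduced to solve. Spector's bar recursion is strictly stronger than the countable choice problem requires: finite recursion and a search for its depth are enough, in every model where bar recursion exists. Modified bar recursion, on the other hand, is exactly what a uniform realizer of dependent choice has to compute, up to Kleene computability. The difference in strength between the two interpretations thus belongs to the interpretations themselves, and no new choice of recursor will remove it.

\end{document}
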